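# Conductance of Percolation Backbones of Exactly Prescribed Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** In two-dimensional percolation at the threshold, we condition the backbone between two sites at distance $r$ to have mass exactly $M$. We prove that the average conductance converges to a positive constant as $M\to\infty$, with a power-law bound on the error. On the triangular lattice we prove that this constant is $r^{-\tilde\mu+o(1)}$, and we determine the tails of the shortest path and of the resistance up to their cutoffs. Both tails are governed by $\theta=d_B-3/4=0.8933\ldots$. Hence the average shortest path and the higher moments of the resistance grow as powers of $M$, which we identify, although the average conductance saturates.

## I. INTRODUCTION

When each open bond of a percolation cluster is a unit resistor, current flows only through the backbone. At the threshold in two dimensions, the backbone mass, the shortest path and the resistance grow with distance with exponents $d_B$, $d_{\min}$ and $\tilde\mu$. Simulations give $\tilde\mu=0.9826(8)$ [1] and $d_{\min}=1.13077(2)$ [2]. For site percolation on the triangular lattice, Nolin, Qian, Sun and Zhuang [3] determined $d_B=1.643333\ldots$ exactly, and Đanković, Markering, Miller and Yuan [4] proved that $d_{\min}$ and $\tilde\mu$ exist.

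The backbone between two points has a broadly distributed mass $M_B$ [5]. Paul *et al.* [6] observed in simulations that the average conductance $\langle\sigma(M_B,r)\rangle$ falls toward a constant as $M_B$ grows. To explain this, they assumed that the shortest path $\ell$ has a truncated power-law distribution $\ell^{-\psi}$, and treated $\sigma$ as a function of $\ell$. They obtained $\psi=1.72$ and a conductance distribution $\sigma^z$ with $z=-0.17$. Without a constraint on the mass, Ziff [7] traced the tail of $\ell$ to the four-arm exponent $5/4$, and Damron, Hanson and Sosoe [8] proved that $\ell$ has infinite second moment.

Rigorous planar limits of this kind go back to Kesten's incipient infinite cluster [9], which Járai [10] also obtained from large clusters. Hillairet [11] recently gave a quantitative construction and noted that it adapts to two open arms. His method needs the conditioning event to be increasing, and a prescribed mass is not such an event. We know of no proof that the conductance at given mass converges, even for the dyadic bins used in Ref. [6].

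Here we prove convergence with no binning. For bond percolation on the square lattice and site percolation on the triangular lattice, there is $c>0$ such that for every $r$ and all large $M$,
$$|\langle\sigma(M,r)\rangle-\sigma_\infty(r)|\le C_rM^{-c},\qquad \sigma_\infty(r)>0. \tag{1}$$
On the triangular lattice we prove further that
$$\sigma_\infty(r)=r^{-\tilde\mu+o(1)}\qquad(r\to\infty). \tag{2}$$

We also find the tails on that lattice. Let $(D,\beta)$ be either $(\ell,d_{\min})$ or $(1/\sigma,\tilde\mu)$, and put $\theta=d_B-3/4$. For fixed $r\ge2$ and $0<\gamma<\beta/d_B$,
$$P(D>M^\gamma\mid M_B=M)=M^{-\gamma\theta/\beta+o(1)}, \tag{3}$$
while for $\gamma>\beta/d_B$ this probability is $O(\exp(-M^c))$. For every $\kappa>0$ it follows that
$$\langle D^\kappa\mid M_B=M\rangle=M^{\max(0,\,\kappa\beta-\theta)/d_B+o(1)}. \tag{4}$$
No relation between $\sigma$ and $\ell$ is assumed.

We handle the exact mass by moving the two terminals over the backbone. The probability of an event near the terminals is then controlled by the fraction of backbone sites at which it occurs. Estimates on this fraction fail with a probability much smaller than $P(M_B=M)$, so they survive the conditioning.

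## II. MODEL

We work on the infinite lattice at $p=1/2$. The triangular lattice is drawn as $\mathbb Z^2$ with extra bonds in the direction $(1,-1)$; there a bond is open when both its ends are. An *element* is a bond on the square lattice and a site on the triangular lattice. Distances are in the maximum norm, $\Lambda_s(x)$ is the box of radius $s$ about $x$, and $\Lambda_s=\Lambda_s(0)$. Paths and circuits are self-avoiding.

The backbone $\mathcal B(u,v)$ is the union of all open paths from $u$ to $v$, and its mass is its number of elements. (Reference [6] words the definition with bond-disjoint paths, which adds currentless loops attached at one site. The proof of Eq. (1) covers that version if "disjoint" is read as "bond-disjoint.") We take $A=(0,0)$ and $B=(r,0)$, let $M_B$ be the mass of $\mathcal B(A,B)$, and write $P_M=P(\,\cdot\mid M_B=M)$.

A *blob* is a maximal 2-connected open subgraph. If a fictitious bond $uv$ is added, it forms a blob together with $\mathcal B(u,v)$. Deleting one site never disconnects a circuit, so Menger's theorem gives the following facts, in which $\Gamma$ is an open circuit.

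**(B1)** An open path between two sites of a backbone lies in that backbone.

**(B2)** If the terminals are outside $\Gamma$, the backbone on and outside $\Gamma$ does not depend on the configuration inside. If $\Gamma$ belongs to the backbone, the inner part consists of the open elements joined to $\Gamma$ by two disjoint open paths. Otherwise the inner part is empty.

**(B3)** If $A,B$ are inside $\Gamma$, let $I_\Gamma$ be the event that they are joined to $\Gamma$ by disjoint open paths. The backbone can leave $\Gamma$ only on $I_\Gamma$. On this event $M_B=X+Y$, where the mass $X$ inside $\Gamma$ depends only on the inside, and the remaining mass $Y$ only on the outside.

We use the RSW, FKG and BK inequalities freely [12]. For some $a\in(0,1/2]$ and for either color,
$$P(\text{an arm joins }\Lambda_s\text{ to }\partial\Lambda_t)\le C(s/t)^a. \tag{5}$$
Let $\pi(s,t)$ be the probability of two disjoint open arms from $\Lambda_s$ to $\partial\Lambda_t$. Put $\pi(t)=\pi(1,t)$ and $m(t)=t^2\pi(t)$. Then
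$$\pi(s,u)\asymp\pi(s,t)\pi(t,u),\qquad \pi(s,t)\ge c\,s/t. \tag{6}$$
The first relation follows by gluing with an open circuit. For the second, the half-plane two-arm exponent equals 1, so by FKG a half-plane arm has probability at least $c(s/t)^{1/2}$; take one arm in each of two opposite half-planes. In particular, $c\,t/s\le m(t)/m(s)\le C(t/s)^2$ for $s\le t$.

On the triangular lattice, let $\pi_4$ be the probability of four alternating arms. Then [3,13]
$$\pi(t)=t^{d_B-2+o(1)},\qquad \pi_4(t)=t^{-5/4+o(1)},\qquad \pi_4(t)/\pi(t)=t^{-\theta+o(1)}. \tag{7}$$
Moreover $\pi_4$ is quasi-multiplicative, $\pi_4(s,t)\ge c(s/t)^{3/2}$, and prescribing the starting points of the four arms costs a constant factor [14].

Constants $C,c>0$ may depend on $r$ and on small parameters such as $\epsilon$. A quantity is *negligible* if it is $O(\exp(-M^c))$.

## III. BACKBONE MASS DISTRIBUTION

Everything in this section holds on both lattices.

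### A. Counting sites with arms

We need a version of the moment method of Refs. [9,15]. Let $q$ be nonincreasing, equal to 1 on $[0,1]$, and such that $q(t)/q(s)\ge c(s/t)^{3/2}$ for $1\le s\le t$. Say that events $E_x$ have *type $q$ up to $L$* if, for all $1\le s<t\le L$, $E_x$ implies an event of probability at most $Cq(t)/q(s)$ determined by $\Lambda_t(x)\setminus\Lambda_s(x)$.

The number $V$ of sites $x$ in a box of radius $L$ at which $E_x$ occurs then satisfies
$$\langle V^k\rangle\le[Ck^2L^2q(L)]^k,\qquad P\big(V>\lambda L^2q(L)\big)\le Ce^{-c\sqrt\lambda}. \tag{8}$$

To prove this, order $k$ given sites so that each $x_j$ is the remaining site farthest from its predecessors. Call that distance $d_j$, with $d_1=2L$. For any $s\le 2L$, the sites with $d_j\ge s$ are $s$-separated, and every other site is within distance $s$ of one of them.

For dyadic $s\le d_j/16$, call the shell $\Lambda_{2s}(x_j)\setminus\Lambda_s(x_j)$ *spoiled* if another of the sites is at a distance in $[s/2,4s]$ from $x_j$. Unspoiled shells are disjoint. Indeed, for $i<j$ the shells of $x_j$ lie within $\|x_i-x_j\|/8$ of $x_j$, so they meet only spoiled shells of $x_i$.

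A spoiled shell has a site $x_l\ne x_j$ with $d_l\ge s/4$ within distance $5s$ of its center. Separation forces $d_l<16s$. Thus each $l$ arises for boundedly many $s$, and for one $j$ at each $s$. There are therefore at most $Ck$ spoiled shells.

Merge consecutive unspoiled shells into annuli. Independence gives $P(\bigcap_jE_{x_j})\le C^k\prod_jq(d_j)$. Summing over $x_j$ with its predecessors fixed gives at most $CkL^2q(L)$, and there are $k!$ orderings. This proves the moment bound. Markov's inequality with $k\approx c\sqrt\lambda$ gives the tail bound.

### B. Circuits on the backbone

For $h\ge4$, call the boxes $\Lambda_{2h}(w)$, $w\in5h\mathbb Z^2$, *cells*. The *rim* of a cell is its outermost open circuit around $\Lambda_h(w)$, if there is one. Given the rims and everything outside them, their interiors are independent percolation configurations.

Call a cell *successful* if it has a rim and some specified event occurs inside the rim. We require this event to have conditional probability at least $c_0>0$ for every rim. We claim:

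**(R)** *Except with probability $CL^2e^{-cL/h}$, every backbone containing a path from $\Lambda_L$ to $\partial\Lambda_{2L}$ contains the rims of at least $cL/h$ successful cells in $\Lambda_{3L}\setminus\Lambda_L$.*

Up to a choice among four directions, such a path has a piece that crosses $[L,2L]\times[-2L,2L]$ horizontally and meets the vertical sides only at its ends $u,v$. By (B1) the backbone contains $\mathcal B(u,v)$. There are $O(L^2)$ pairs $u,v$, so we fix one and condition on the lowest such open path $g$. The elements above $g$ in the vertical strip remain unconditioned.

Choose $cL/h$ columns of cells in the strip, at least $50h$ from each other and from its sides. In each column let $y$ be a highest site of $g$. Let $w$ be the cell center in that column whose height above $y$ is $d\in(3h,8h]$. This cell lies above $g$.

By RSW and FKG, the following two events both occur with probability at least $c$, independently for different columns:

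(i) the cell has a rim;

(ii) some circuit around $y$, at distances between $d-h/2$ and $d+h/2$ from $y$, is open wherever it lies above $g$.

The circuit in (ii) enters $\Lambda_h(w)$ and meets $g$ at least twice. It therefore contains an open arc that joins two distinct sites of $g$ and meets the rim twice. By (B1), the arc and then the rim lie in $\mathcal B(u,v)$.

A binomial tail bound now gives $cL/h$ rims in $\mathcal B(u,v)$. By (B2), the set of these rims does not depend on their interiors. A second binomial bound, applied to the interiors, proves (R).

### C. Mass and size

Fix $\epsilon>0$. Except with probability $C\exp(-L^c)$, the following hold.

**(S1)** *Every backbone with terminals in $\Lambda_L$ has at most $L^\epsilon m(L)$ elements in $\Lambda_L$.*

**(S2)** *Every backbone containing a path from $\Lambda_L$ to $\partial\Lambda_{2L}$ has mass at least $L^{-\epsilon}m(L)$.*

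For (S1), a backbone site at distance at least $d$ from both terminals has two disjoint arms of length $d$. Apply Eq. (8) with $q=\pi$ and $\lambda=L^{\epsilon/2}$ to every box $\Lambda_{2d}(u)$, with $u\in\Lambda_L$ and dyadic $d\le2L$. Then use $\sum_dm(d)\le Cm(L)$.

For (S2), take $h=L^{1-\epsilon/3}$. Given a rim, let $U$ count the sites of $\Lambda_{h/2}(w)$ joined to it by two disjoint open paths. Then $\langle U\rangle\ge cm(h)$, and $\langle U^2\rangle\le Cm(h)^2$ by Eq. (8). By the Paley–Zygmund inequality, $U\ge cm(h)$ with probability at least $c$. Using this as the success event in (R) gives a mass of at least $cm(h)\ge L^{-\epsilon}m(L)$.

Let $R$ be the least integer with $m(R)\ge M$, so that $c\sqrt M\le R\le CM$. Put $n=r+1$. By (S1) and (S2), outside a negligible event every backbone with terminals in $\Lambda_n$ and mass in $[M/2,2M]$ satisfies
$$\mathcal B\not\subset\Lambda_{RM^{-\epsilon}},\qquad \mathcal B\subset\Lambda_{RM^{\epsilon}}. \tag{9}$$

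### D. Neighboring masses

We next compare nearby masses by exchanging local patterns, in the spirit of Ref. [16]. Let $L=\lfloor M^{1/3}\rfloor$. For any event $E$ determined by $\Lambda_L$ and any $|k|\le M^{1/18}$,
$$P(E,M_B=M+k)=[1+O(M^{-1/18})]\,P(E,M_B=M)+O(e^{-cM^{1/9}}). \tag{10}$$

To see this, take $h=4$. At the center of each cell in $\Lambda_{3L}\setminus\Lambda_L$, fix a circuit enclosing exactly one element: a hexagon around a site, or a domino around a bond. Let $N$ be the number of these circuits that lie in $\mathcal B(A,B)$.

A backbone of mass at least $M/2$ leaves $\Lambda_{2L}$. Apply (R), with success meaning that the interior of the rim is completely open. It shows that such a backbone has $N\ge cL$, except with probability $CL^2e^{-cL}$.

Now condition on everything except the elements enclosed by those small circuits that are open. By (B2), this determines $E$ and $N$, and $M_B$ is a constant plus a binomial $(N,\frac12)$ variable. Within $N^{2/3}$ of the mean, a shift by $k$ changes a binomial probability by a factor $1+O(|k|N^{-1/3})$. Elsewhere both probabilities are $O(e^{-cN^{1/3}})$. This proves Eq. (10).

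We also compare backbones with blobs. Let $W$ be the event that all elements of $\Lambda_n$ are open. On $W$, $\mathcal B(A,B)$ is the blob containing $\Lambda_n$.

Given $u,v\in\Lambda_n$, open all of $\Lambda_n$, and close those elements adjacent to $\Lambda_n$ from outside that are not in $\mathcal B(u,v)$. The blob containing $\Lambda_n$ is then exactly $\Lambda_n\cup\mathcal B(u,v)$. Indeed, the old backbone outside $\Lambda_n$ consists of open excursions from $\Lambda_n$, which survive. Conversely, each surviving excursion begins and ends in the old backbone, so it lies in it by (B1).

This modification changes boundedly many elements. Hence, for $E$ determined outside $\Lambda_{n+1}$,
$$P\big(E,\ \mathcal B(u,v)\text{ has mass }M\big)\le C\sum_{k=0}^{C}P(E,W,M_B=M+k). \tag{11}$$

Let $Z(M)=P(M_B=M)$, and let $Z_0(M)$ be the expected number of blobs of mass $M$ containing the origin. Each such blob is $\mathcal B(0,y)$ for a neighbor $y$ of the origin. Both $Z(M)$ and $Z_0(M)$ are at least $P(W,M_B=M)$. Equations (10) and (11) thus give, for bounded $|M-M'|$,
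$$Z(M)\asymp Z_0(M')\quad\text{up to a negligible additive error.} \tag{12}$$

### E. A lower bound

We now show that
$$Z(M)\ge\exp(-M^{o(1)}). \tag{13}$$
Consequently, *a negligible event remains negligible under $P_M$.*

Consider the diamond $|x_2|\le\min(x_1,L-x_1)/4$. By RSW, with probability at least $L^{-C}$ the cluster of the origin stays in the diamond and contains $(L,0)$. For this, place an open path in a narrower diamond, flank it by two closed paths, and prescribe the elements near the tips.

The backbone between the tips has $O(L^2)$ possible masses; on the triangular lattice we do not count the second tip. By (S1) and (S2), some mass $b(L)$ between $cL^{-\epsilon}m(L)$ and $L^\epsilon m(L)$ occurs together with this event with probability at least $L^{-C}$.

Start from the remainder $T=M/4$. Repeatedly subtract $b(L)$, where $L$ is the largest integer with $L^\epsilon m(L)\le T$. Each step removes at least $cM^{-2\epsilon}T$. After $O(M^{2\epsilon}\log M)$ steps the remainder is bounded.

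Lay the corresponding diamonds tip to tip, and place one copy of this chain on each side of a square with a corner at the origin. Put an admissible cluster in each diamond. Different clusters touch only at the tips or, at a corner of the square, through a bond between the two neighbors of a tip. The union therefore has a blob through the origin of mass $M'=4\sum b(L)=M+O(1)$.

The probability that the origin's cluster is a given set $K$ equals $2^{-|K|-|\partial K|}$, where $\partial K$ is the set of elements that must be closed. As in the usual concatenation of lattice animals, the weight of the union is at least the product of the weights. Different choices give different unions. Thus $Z_0(M')\ge\exp(-CM^{2\epsilon}\log^2M)$, and Eq. (12) gives Eq. (13).

### F. Moving the terminals

Mark some sites of each blob $K$ by a translation-invariant rule, and let $f(K)$ be the marked fraction. Let each marked site spread a unit weight uniformly over the sites of its blob. The expected weights sent and received at the origin are equal [17], so
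$$\big\langle\#\{K\ni0\text{ of mass }M:\ 0\text{ is marked in }K\}\big\rangle=\Big\langle\sum_{K\ni0\text{ of mass }M}f(K)\Big\rangle. \tag{14}$$

Let $E_x$ be the translates of an event $E_0$ determined outside $\Lambda_{n+1}$, and put $L=RM^{-\epsilon}/4$. Suppose that the events "$E_x$ occurs and $x$ has two disjoint open arms of length $L$" have type $q$ up to $L$. Then
$$P_M(E_0)\le CM^{5\epsilon}\,q(L)/\pi(L)+\text{negligible}. \tag{15}$$

To prove this, mark $x$ when $E_x$ occurs. By Eq. (9), outside a negligible event a blob through the origin of mass $M+O(1)$ is covered by $CM^{4\epsilon}$ boxes of radius $L$, and all its sites have two arms of length $L$. By Eq. (8), outside a further negligible event each box contains at most
$$M^\epsilon L^2q(L)\le CM^{1+\epsilon}q(L)/\pi(L)$$
of its marked sites. Thus $f(K)\le CM^{5\epsilon}q(L)/\pi(L)$. Insert this in Eq. (14), and apply Eqs. (11)–(13).

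## IV. SHORTEST PATH DISTRIBUTION

In this section we work on the triangular lattice and treat the shortest path and the resistance together. Both are metrics, and both decrease when sites are opened.

### A. Distances within a box

Corollary 1.3 of Ref. [4] states that, on the incipient infinite cluster, $D(0,\partial\Lambda_s)\in[s^{\beta-\epsilon},s^{\beta+\epsilon}]$ except with probability $O(s^{-\alpha})$, for all $\epsilon,\alpha>0$. By RSW and FKG, that measure has density at least $s^{-C}$ with respect to $P$ on configurations of $\Lambda_s$ with $0\leftrightarrow\partial\Lambda_s$. Hence, for every $\alpha$,
$$P\big(0\leftrightarrow\partial\Lambda_s,\ D(0,\partial\Lambda_s)\notin[s^{\beta-\epsilon},s^{\beta+\epsilon}]\big)=O(s^{-\alpha}). \tag{16}$$

We need two consequences. First, with $D$ computed within $\Lambda_{2s}$,
$$P\big(D(u,v)>s^{\beta+\epsilon}\text{ for some }u,v\text{ connected in }\Lambda_s\big)=O(s^{-\alpha}). \tag{17}$$

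Fix $u,v$. Given the configuration in $\Lambda_s$, the event is decreasing. By FKG we may therefore add, at constant cost, a closed circuit that confines the cluster $K$ of $u$ to $\Lambda_{2s}$.

Let $y$ be the highest of the rightmost sites of $K$. Given $K$, the site $y+(2,0)$ has an open arm of length $10s$ in the half-plane to its right with probability at least $s^{-C}$. Now open $y+(1,0)$, a modification that is at most $Cs^2$-to-one. It attaches $K$ to the arm through $y$ alone.

One of $u,v$ is at $D$-distance at least $s^{\beta+\epsilon}/2$ from $y$. It is then at least this far from the boundary of the box of radius $5s$ around itself. So Eq. (16) implies Eq. (17).

Second, to survive the conditioning we need a stretched-exponential version:
$$P\big(D(u,v)>L^{\beta+\epsilon}\text{ for some }u,v\text{ connected in }\Lambda_L\big)\le C\exp(-L^c). \tag{18}$$

Take a large integer $J$, put $\delta=1/J$, and use nested square tilings with sides $s\asymp L^{1-j\delta}$, $1\le j<J$. For a tile of side $s$, let $Q$ be the concentric box of radius $2s$. Call the tile *bad* if the event in Eq. (17), with $\epsilon=\delta$, occurs for $Q$, or if more than $s^\delta$ clusters of $Q$ join the tile to $\partial Q$.

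By Eq. (17) and BK, a tile is bad with probability $O(L^{-3})$. Tiles at distance more than $8s$ are independent. Hence no level has more than $L^\delta$ bad tiles, except with probability $C\exp(-L^c)$.

Subdividing only the bad tiles then covers $\Lambda_L$ by $O(L^{3\delta})$ good tiles and single sites. Consider an open path from $u$ to $v$. If it stays in the box $Q$ of a good tile, then $D(u,v)\le CL^{\beta+\delta}$. Otherwise it is covered by $O(L^{4\delta})$ crossing clusters and single sites, each of $D$-diameter at most $CL^{\beta+\delta}$. The triangle inequality gives $D(u,v)\le CL^{\beta+5\delta}$, which proves Eq. (18).

### B. Upper bound on the tail

By Eq. (7), $R=M^{1/d_B+o(1)}$. For $\gamma>\beta/d_B$, Eqs. (9), (13) and (18) show that $P_M(D>M^\gamma)$ is negligible.

For $\gamma<\beta/d_B$, take $\rho=M^{\gamma/\beta-\epsilon}$. Outside a negligible event, $D>M^\gamma$ implies that $A$ and $B$ are not connected in $\Lambda_\rho$. Both then have arms to $\partial\Lambda_\rho$, in different clusters of that box. So four alternating arms cross $\Lambda_\rho\setminus\Lambda_{n+1}$.

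Apply Eq. (15) to this event, with
$$q(s)=\begin{cases}\pi_4(s),&s\le\rho,\\ \pi_4(\rho)\,\pi(s)/\pi(\rho),&s>\rho.\end{cases} \tag{19}$$
We obtain $P_M(D>M^\gamma)\le CM^{5\epsilon}\rho^{-\theta+o(1)}$. This is the upper bound in Eq. (3).

### C. Lower bound on the tail

Now take $\rho=M^{\gamma/\beta+\epsilon}$, $L=RM^{-\epsilon}/2$ and $h=LM^{-\epsilon}$, with $\epsilon$ so small that $\rho\ll h$. Let $x'=x+(r,0)$. Mark $x$ in a blob if:

(i) the straight segment from $x$ to $x'$ lies in the blob, and its $r-1$ interior sites have no open neighbors off the segment;

(ii) once these interior sites are closed, $x$ and $x'$ are not connected in $\Lambda_\rho(x)$, and $D(x,\partial\Lambda_\rho(x))>M^\gamma$.

Given a rim, let $U$ count the sites $x\in\Lambda_{h/2}(w)$ that are marked in the blob of the rim. By (B2), $U$ depends only on the interior of the rim.

To bound $\langle U\rangle$ from below, prescribe the segment and its neighbors. Require four alternating arms to distance $4\rho$, the open ones starting at $x$ and $x'$ and the closed ones on the two sides of the segment. This has probability at least $c\pi_4(\rho)$. By Eq. (16), the condition on $D$ removes only $O(M^{-\alpha})$ from it.

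Given the configuration in $\Lambda_\rho(x)$, the existence of the two disjoint open arms to distance $4\rho$ is an increasing event. Glue these arms, with an open circuit in $\Lambda_{4\rho}(x)\setminus\Lambda_{2\rho}(x)$, to two disjoint open crossings from distance $2\rho$ to distance $3h$. By FKG this costs a factor $c\pi(\rho,h)$. The extended arms reach the rim, so $x$ is marked.

With $q$ from Eq. (19), we have shown that $\langle U\rangle\ge ch^2q(h)$. Equation (8) gives $\langle U^2\rangle\le C[h^2q(h)]^2$. Hence $U\ge ch^2q(h)$ with probability at least $c$.

Use this as the success event in (R). By Eq. (9), outside a negligible event every blob through the origin of mass $M+r-1$ has
$$f(K)\ge c\,h^2q(h)/M\ge cM^{-4\epsilon}\rho^{-\theta+o(1)}.$$

Suppose that the origin is marked in such a blob, and close the interior of its segment. This map is injective and preserves probability. It produces a configuration with $M_B=M$ and $D(A,B)\ge D(A,\partial\Lambda_\rho)>M^\gamma$. Equations (12)–(14) therefore give
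$$P_M(D>M^\gamma)\ge cM^{-4\epsilon}\rho^{-\theta+o(1)},$$
which completes the proof of Eq. (3).

Since $1/6\le D\le M$, summing Eq. (3) over a fine finite grid of values of $\gamma$ gives Eq. (4).

In the notation of Ref. [6], with the exponents read from the cumulative distributions, we have proved
$$\psi=1+\frac{d_B-3/4}{d_{\min}},\qquad z=\frac{d_B-3/4}{\tilde\mu}-1. \tag{20}$$
The values of Refs. [1,2] give $\psi=1.790$ and $z=-0.091$. This $\psi$ lies somewhat above the simulation estimate $1.7\pm0.05$ of Ref. [6]. It agrees with the scaling relation of that paper if the input $g_\ell=2.04$ is replaced by the value $1+5/(4d_{\min})$ that follows from Ref. [7].

## V. AVERAGE CONDUCTANCE

### A. The limit measure

We return to both lattices. For a circuit $\Gamma$ around $A$ and $B$, declared open, let $\nu_\Gamma=P(\,\cdot\mid I_\Gamma)$. Write $\|\cdot\|_\rho$ for the total variation distance on configurations of $\Lambda_\rho$. If $\Gamma$ and $\Gamma'$ surround $\Lambda_s$, and $r<\rho<s$, then
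$$\|\nu_\Gamma-\nu_{\Gamma'}\|_\rho\le C(\rho/s)^a. \tag{21}$$

The argument is Hillairet's [11]. Because $I_\Gamma$ is increasing, under $\nu_\Gamma$ each element is open with probability at least $1/2$ given any previously revealed elements. We can thus sample $\nu_\Gamma$ and $\nu_{\Gamma'}$ element by element so that both dominate one unconditioned configuration.

Explore the closed clusters of that configuration inward from $\partial\Lambda_s$. By Eq. (5), except with probability $C(\rho/s)^a$ we find an open circuit $\Delta$ around $\Lambda_\rho$ without revealing its interior. It is open in all three samples.

By Menger's theorem, $I_\Gamma$ is then the intersection of $I_\Delta$ with the event that two disjoint open paths join $\Delta$ to $\Gamma$. The same holds for $\Gamma'$. Both interiors therefore have law $\nu_\Delta$ and can be sampled identically, which proves Eq. (21).

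It follows that $\nu_\Gamma$ converges, as $\Gamma$ recedes, to a measure $\nu$ that stochastically dominates $P$.

### B. Conditioning on the exact mass

Take $t=M^{1/40}$, $s=M^{1/80}$, and any $\rho$ between $M^{1/160}$ and $2M^{1/160}$. Let $E_0$ be the event that a closed arm joins $\Lambda_s$ to $\partial\Lambda_t$.

By FKG, two open arms and a closed arm are negatively correlated. So Eq. (15) applies with
$$q(u)=\pi(u)\,[s/\min(\max(u,s),t)]^a.$$
Taking $\epsilon$ small gives $P_M(E_0)\le CM^{-c}$.

When $E_0$ fails, let $\Gamma$ be the outermost open circuit in $\Lambda_t$ around $\Lambda_s$. Let $\xi$ be the configuration inside $\Gamma$, and $\eta$ the rest of the configuration in $\Lambda_t$. By (B3), $M_B=M$ requires $\xi\in I_\Gamma$, and for such $\xi$,
$$P\big(\eta,\xi,M_B=M+X(\xi)\big)=P(\eta)P(\xi)P(Y=M\mid\eta).$$
Since $X(\xi)\le Ct^2\le M^{1/18}$, Eq. (10) removes the shift:
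$$P(\eta,\xi,M_B=M)=[1+O(M^{-1/18})]\,P(\eta)P(\xi)P(Y=M\mid\eta)+O(e^{-cM^{1/9}}). \tag{22}$$

There are at most $\exp(CM^{1/20})$ pairs $(\eta,\xi)$. The sum of the additive errors is thus negligible, even after division by $Z(M)$. In the main term, $\xi$ enters only through $P(\xi)$ and the condition $\xi\in I_\Gamma$.

Up to an error $CM^{-c}$, the law of $\Lambda_s$ under $P_M$ is therefore a mixture of the measures $\nu_\Gamma$. By Eq. (21),
$$\|P_M-\nu\|_\rho\le CM^{-c}. \tag{23}$$

### C. Convergence of the conductance

Let $\sigma_\rho$ be the conductance between $A$ and $B$ within $\Lambda_\rho$. Let $v$ be the corresponding potential, with $v(A)=1$, $v(B)=0$ and $0\le v\le1$. Choose $\chi$ with values in $[0,1]$ and gradient $O(1/\rho)$, equal to 1 on $\Lambda_{\rho/2}$ and to 0 on and outside $\partial\Lambda_\rho$.

Current flows only on $\mathcal B=\mathcal B(A,B)$, so we may use $v\chi$ as a trial potential on $\mathcal B$. The Dirichlet principle gives
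$$\sqrt{\sigma_\rho}\le\sqrt\sigma\le\sqrt{\sigma_\rho}+C\rho^{-1}|\mathcal B\cap\Lambda_\rho|^{1/2}. \tag{24}$$
By (S1) and Eqs. (5) and (13), $|\mathcal B\cap\Lambda_\rho|\le C\rho^{2-a/2}$ except with negligible $P_M$-probability. Since $\sigma\le6$, Eqs. (23) and (24) yield
$$|\langle\sigma(M,r)\rangle-\langle\sigma_\rho\rangle_\nu|\le CM^{-c}. \tag{25}$$

Applying this to $\rho$ and $2\rho$ with $M=\rho^{160}$ gives $\langle\sigma_{2\rho}-\sigma_\rho\rangle_\nu\le C\rho^{-c}$. Summing over dyadic scales, $\langle\sigma_\rho\rangle_\nu$ increases to a limit $\sigma_\infty(r)$ with error $O(\rho^{-c})$. The limit is positive because $\nu$ dominates $P$.

This proves Eq. (1). The exponent $c$ in Eq. (25) depends only on $a$.

### D. Dependence on the distance

We finally prove Eq. (2) on the triangular lattice. The constants in this subsection do not depend on $r$.

Given any configuration of $\Lambda_{6r}$, the event $I_{\partial\Lambda_t}$ has probability at most $\pi(6r,t)$. Its unconditional probability is at least $r^{-C}\pi(6r,t)$: use two half-plane arms from $A$ and $B$, and glue with a circuit. So $\nu$ has density at most $r^C$ on $\Lambda_{6r}$, and the exceptional events in Eqs. (16) and (17) on this scale have $\nu$-probability $O(r^{-\alpha})$ for every $\alpha$.

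The resistance from $A$ to $B$ is at least the resistance from $A$ to $\partial\Lambda_{r/2}$. Hence Eq. (16) gives $\sigma_\infty(r)\le r^{-\tilde\mu+o(1)}$.

Conversely, with $\nu$-probability at least $c$ there is an open circuit in $\Lambda_{3r}\setminus\Lambda_{2r}$. The arms from $A$ and $B$ both meet it, so $A$ and $B$ are connected in $\Lambda_{3r}$. Equation (17) then gives $\sigma_\infty(r)\ge r^{-\tilde\mu-o(1)}$.

## VI. DISCUSSION

Equation (1) establishes the saturation found in Ref. [6], for every large mass and therefore for any binning. Equation (4) shows that other averages do not saturate. Because $d_{\min}\ge1>\theta$ and $\tilde\mu\ge3/4$ [4], both $\langle\ell\rangle$ and $\langle\sigma^{-2}\rangle$ provably diverge with $M$. With the numerical exponents, $\langle\ell\rangle\approx M^{0.144}$ and $\langle1/\sigma\rangle\approx M^{0.054}$.

We have not determined the sign or the exact order of the correction in Eq. (1), and $C_r$ is not uniform in $r$. Two observations suggest that the picture of Ref. [6] needs care on these points.

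First, on the triangular lattice the smallest mass $M=r+1$ forces a straight backbone, with $\sigma=1/r$. If $\tilde\mu<1$, as simulations indicate, Eq. (2) places this below $\sigma_\infty(r)$ for large $r$. The average conductance then cannot decrease over the whole range of masses.

Second, take $r=1$ on the square lattice and count the mass in sites. Once the backbone has at least three sites, its set of sites does not depend on the state of the bond $AB$. Hence $P(\ell=1\mid M_B=M)=1/2$ exactly, for every attainable $M\ge3$. A fixed distribution, truncated at the cutoff and renormalized as in Ref. [6], would instead give an excess of order $M^{-\theta/d_B}$. We therefore suspect that the true correction in Eq. (1) is smaller than $M^{-\theta/d_B}$, but we have no proof. Our use of circuits also leaves higher dimensions open.
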